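\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\proofname}{\textup{\textbf{Proof}}}

\newcommand{\fq}{\mathbb{F}_q}
\DeclareMathOperator{\rad}{rad}
\newcommand{\qbc}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\begin{center}
{\LARGE\bf Spanning Trees of the Complete Graph\\[.05in]
and Alternating Forms}\\[.2in]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction.}

Give each edge $e$ of a finite graph $G$ its own variable $x_e$, and put
\[
  Q_G(x)=\sum_T\ \prod_{e\in T}x_e ,
\]
summed over the spanning trees $T$ of $G$. For a prime power $q$, write
$g_G(q)$ for the number of points of $\fq^{E(G)}$ at which $Q_G$ does
not vanish. The triangle, for example, has
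\[
  Q_{K_3}(x)=x_1x_2+x_1x_3+x_2x_3,\qquad g_{K_3}(q)=(q-1)q^2 .
\]
The next two complete graphs give $(q-1)q^2(q^3-1)$ and
$(q-1)q^2(q^3-1)q^4$.

M. Kontsevich conjectured in 1997 that a closely related count is a
polynomial in $q$ for every graph. R. Stanley \cite{stanley} showed that
this is equivalent to the polynomiality of every $g_G(q)$, and
P. Belkale and P. Brosnan \cite{bb} later disproved it. The main
evaluation in Stanley's paper \cite[Thm.\ 4.1]{stanley} says that
$g_{K_n}(q)$ is nevertheless a polynomial, and that the pattern above
continues.

We give a proof of this theorem that involves no computation.
Section~\ref{sec:mt} recalls the passage from spanning trees to
symmetric forms. In Section~\ref{sec:kn} we trade a symmetric form for
an alternating form together with a linear form. The trade does not
change the count, and after it each new factor in the product is just
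the number of choices for the linear form. Section~\ref{sec:con}
collects some consequences, none of which is needed for the proof.

\section{The Matrix-Tree Theorem and bilinear forms.}\label{sec:mt}

Everything in this section is standard. Let $V$ be a finite-dimensional
vector space over $\fq$, with $q$ even or odd. A bilinear form $A$ on
$V$ is \emph{alternating} if $A(v,v)=0$ for all $v$. The \emph{radical}
of a symmetric or alternating form $B$ is
\[
  \rad B=\{v\in V : B(v,w)=0\ \text{for all}\ w\in V\},
\]
and $B$ is \emph{nondegenerate} if $\rad B=0$. We use the textbook fact
that an alternating form has even rank, that is,
\begin{equation}\label{eq:par}
  \dim\rad A\equiv\dim V \pmod 2 .
\end{equation}
(This is clear if $A=0$. If $A(u,v)=1$, then
$V=\langle u,v\rangle\oplus\langle u,v\rangle^\perp$, and restricting
$A$ to the second summand keeps the radical while lowering the dimension
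by two.)

Let $s_n$ be the number of nondegenerate symmetric forms on $\fq^n$, or
equivalently of nonsingular symmetric matrices of order $n$. Thus
$s_0=1$. Like Stanley, we begin by applying the Matrix-Tree Theorem,
whose usual proof we include.

\begin{proposition}\label{prop:mt}
For $n\geq 1$ we have $g_{K_n}(q)=s_{n-1}$.
\end{proposition}

\begin{proof}
Let $u_1,\dots,u_{n-1}$ be the standard basis of $\mathbb{Z}^{n-1}$, and
put $u_n=0$. Let $N$ be the matrix with a column $u_i-u_j$ for each edge
$ij$ of $K_n$, $i<j$, and let $L=N\,\mathrm{diag}(x_e)\,N^t$. The
Cauchy--Binet formula gives
\[
  \det L=\sum_S(\det N_S)^2\prod_{e\in S}x_e ,
\]
where $S$ runs over the sets of $n-1$ edges and $N_S$ consists of the
corresponding columns. If $S$ contains a cycle, then $\det N_S=0$.
Otherwise $S$ is a spanning tree, and its path from $i$ to $n$ expresses
$u_i$ as an integer combination of the columns of $N_S$, so that
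$\det N_S=\pm1$. Hence $\det L=Q_{K_n}(x)$.

The off-diagonal entries of $L$ are $-x_{ij}$, and its $i$th row has sum
$x_{in}$. So $x\mapsto L$ is a bijection from $\fq^{E(K_n)}$ to the
symmetric matrices of order $n-1$ over $\fq$.
\end{proof}

\section{The complete graph.}\label{sec:kn}

The number $s_n$ was found by L. Carlitz \cite{carlitz} for odd $q$ and
by J. MacWilliams \cite{macw} for all $q$. Stanley gives two proofs. The
first is that of MacWilliams, which uses a recurrence in both the order
and the rank. The second uses the classification of forms and the orders
of their isometry groups, separately in odd and even characteristic.

The shortest earlier proof that we know is obtained by specializing to a
field the symmetric Gaussian elimination of R. Brent and B. McKay
\cite[\S\S2--3]{bm}. One pivots on a $1\times1$ or a $2\times2$ block,
depending on the first row, to get
\begin{equation}\label{eq:bm}
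  s_n=q^{n-1}(q-1)\,s_{n-1}+q^{n-1}(q^{n-1}-1)\,s_{n-2},
\end{equation}
and then checks the product formula against (\ref{eq:bm}) for each
parity of $n$. Another short route sorts the forms by radical and
applies M\"obius inversion, as in A. Ravagnani \cite{rav}. It yields an
alternating sum, which must still be factored by a $q$-series identity.

We also sort by radical, but we do not solve the resulting equations. We
only observe that a second family of objects satisfies the same ones.
This step is a finite instance of the familiar principle that moments
determine a distribution, as used for random symmetric matrices by
M. M. Wood \cite{wood}.

\begin{theorem}\label{thm:kn}
For every prime power $q$ and every $n\geq1$,
\[
  g_{K_n}(q)=
  \begin{cases}
    q^{m(m-1)}(q-1)(q^3-1)\cdots(q^{2m-1}-1), & n=2m,\\[.05in]
    q^{m(m+1)}(q-1)(q^3-1)\cdots(q^{2m-1}-1), & n=2m+1.
  \end{cases}
\]
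\end{theorem}

\begin{proof}
By Proposition~\ref{prop:mt} it is enough to show that for $n\geq1$,
\begin{equation}\label{eq:main}
  s_n=
  \begin{cases}
    (q^n-1)\,s_{n-1}, & n\ \text{odd},\\
    q^n\,s_{n-1},     & n\ \text{even}.
  \end{cases}
\end{equation}
Let $\dim V=n$. A \emph{pair} $(A,f)$ on $V$ consists of an alternating
form $A$ and a linear form $f$. Its \emph{radical} is
$\ker f\cap\rad A$. Let $t_n$ be the number of pairs on $V$ that are
\emph{nondegenerate}, meaning that their radical is zero.

\smallskip
\emph{Step 1: $s_n=t_n$.} There are as many symmetric forms on $V$ as
pairs, since $\binom{n+1}{2}=\binom n2+n$. An object of either kind with
radical $W$ is the same thing as a nondegenerate object of that kind on
$V/W$. By induction on $n$, each subspace $W\neq0$ is therefore the
radical of equally many symmetric forms and pairs. By subtraction, so is
$W=0$.

\smallskip
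\emph{Step 2: $t_n$ satisfies \textup{(\ref{eq:main})}.} Take any
hyperplane $H$ of $V$ and a vector $v\notin H$. The map
\begin{equation}\label{eq:res}
  A\longmapsto\bigl(A|_H,\ A(\,\cdot\,,v)|_H\bigr)
\end{equation}
is a bijection from alternating forms on $V$ to pairs on $H$. (It
deletes the last row of an alternating matrix.) The image of $A$ has
radical $H\cap\rad A$, so exactly $t_{n-1}$ alternating forms satisfy
$H\cap\rad A=0$.

If $n$ is odd, then $\rad A\neq0$ by (\ref{eq:par}), so a nondegenerate
pair has $f\neq0$. Taking $H=\ker f$, we see that each of these $q^n-1$
linear forms admits $t_{n-1}$ choices of $A$.

If $n$ is even, then $\dim\rad A\neq1$ by (\ref{eq:par}), so the
conditions $\ker f\cap\rad A=0$ and $H\cap\rad A=0$ both say that
$\rad A=0$. Hence each of the $q^n$ linear forms admits $t_{n-1}$
choices of $A$.
\end{proof}

The proof by (\ref{eq:bm}) is itself short, and we do not claim a large
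saving over it in length. What has been removed is the calculation. No
symmetric matrix is reduced, no second-order recurrence arises, and no
formula has to be guessed and verified. The only case distinction in the
two steps is the parity that appears in the answer, and
(\ref{eq:par}) shows where that parity comes from.

\section{Some consequences.}\label{sec:con}

Let $h(n,r)$ and $a(n,r)$ be the numbers of symmetric and of alternating
forms of rank $r$ on $\fq^n$. Stanley's first proof determines all the
numbers $h(n,r)$, and ours does too. It also accounts for the equality
$s_{2k-1}=a(2k,2k)$. This equality was obtained by O. Jones \cite{jones}
and by J. Lewis et al.\ \cite{llmpsz}, who remarked that they had no
satisfactory reason for it. L. Escobar and B. Schober \cite{es} have
announced bijections based on Schubert geometry, and a related
coincidence underlies Y. Egawa's association scheme of quadratic forms
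\cite{egawa}. In these results the equality is the goal. We have not
seen it proved by Step~1, or used to evaluate $s_n$ in every
characteristic.

\begin{corollary}
For $0\leq r\leq n$ and $k\geq0$,
\[
  h(n,r)=\qbc{n}{r}s_r,\qquad a(n+1,2k)=h(n,2k-1)+h(n,2k),
\]
where $\qbc{n}{r}$ is the number of subspaces of codimension $r$ in
$\fq^n$.
\end{corollary}

\begin{proof}
For the first formula, choose the radical and then a nondegenerate form
on the quotient. For the second, fix a hyperplane $H$ of $\fq^{n+1}$. By
Step~1 and (\ref{eq:res}), $h(n,r)$ is the number of alternating forms
$A$ on $\fq^{n+1}$ with $\dim(H\cap\rad A)=n-r$. Such a form has rank
$r$ or $r+1$, whichever is even.
\end{proof}

Stanley also evaluates $g_G(q)$ when $G$ is a complete graph with a star
$K_{1,k}$ removed \cite[Thm.\ 5.4]{stanley}, using the orders of
orthogonal groups and counts of isotropic vectors. Neither is needed
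once (\ref{eq:main}) is known. (In the version of \cite{stanley} dated
7 November 1998, the subscript $2m-1$ in the first formula of that
theorem should be $2m+1$.)

\begin{corollary}
Let $G=K_{n+1}-K_{1,k}$, where $n\geq2$ and $0\leq k\leq n-1$. Then
\[
  g_G(q)=
  \begin{cases}
    (q^{n-k}-1)\,s_{n-1},            & n\ \text{odd},\\[.05in]
    q^{n-k-1}(q^n-q^k-q+1)\,s_{n-2}, & n\ \text{even}.
  \end{cases}
\]
\end{corollary}

\begin{proof}
Let the missing edges join $1$ to $2,\dots,k+1$, and set their variables
to zero in the proof of Proposition~\ref{prop:mt}. Then $g_G(q)$ counts
the nondegenerate symmetric forms $B$ on $\fq^n$ for which the linear
form $\ell=B(u_1,\cdot\,)$ vanishes at $u_2,\dots,u_{k+1}$.

Fix $\ell\neq0$. If $\ell(u_1)\neq0$, then $B$ is specified by an
arbitrary nondegenerate symmetric form on $\ker\ell$, giving $s_{n-1}$
choices. If $\ell(u_1)=0$, then the number $z$ of choices does not
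depend on $\ell$, since the stabilizer of $u_1$ in $\mathrm{GL}(n,q)$
permutes these $\ell$ transitively. Thus
\[
  g_G(q)=(q-1)q^{n-k-1}s_{n-1}+(q^{n-k-1}-1)\,z .
\]
For $k=0$ the left side is $s_n$, so (\ref{eq:main}) gives $z=s_{n-1}$
for odd $n$ and $z=q^{n-1}s_{n-2}$ for even $n$. Substituting these
values, together with $s_{n-1}=(q^{n-1}-1)s_{n-2}$ for even $n$, gives
the result.
\end{proof}

Stanley notes that the agreement between odd and even characteristic in
his second proof looks like an accident. Step~1 offers an explanation.
For even $q$, the rule
\[
  B(v,w)=A(v,w)+f(v)f(w)
\]
is a bijection from pairs to symmetric forms, and it preserves radicals
because $B(v,v)=f(v)^2$. This link between symmetric and alternating
forms in characteristic two is classical (compare A. A. Albert
\cite{albert} and MacWilliams \cite{macw}). For odd $q$ and $V\neq0$, no
bijection from pairs to symmetric forms commutes with $\mathrm{GL}(V)$,
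since $-I$ fixes every symmetric form but sends $(A,f)$ to $(A,-f)$.
Step~1 shows that the counts behave as though such a bijection existed.

\end{document}
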